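\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{cnstr}[nul]{Construction}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Non-nilpotent torsion in $\mathbb{E}_n$-algebras via the norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hahn proved that, at an odd prime $p$, the free $\bE_{2n-1}$-algebra with $p^n=0$ has nonzero Morava $K$-theory at every positive height. His proof depends on the Cohen--Moore--Neisendorfer theorem. We give a short proof that does not. It uses the $p$th smash power of a map, together with the fact that $p^\ell$ stably annihilates the $p$-local $\ell(2p-2)$-skeleton of $B\Sigma_p$.
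\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime. Nishida's nilpotence theorem \cite{Nishida} has a broad extension, conjectured by May and proved by Mathew, Naumann, and Noel \cite{MNN}: in an $\bE_\infty$-ring spectrum, a $p$-power torsion class is nilpotent as soon as its mod $p$ Hurewicz image is. Hahn showed that no finite amount of commutativity can replace the $\bE_\infty$-hypothesis. Writing $R_{m,k}$ for the free $\bE_m$-algebra with $p^k=0$, his main result reads as follows.

\begin{thm}[Hahn \cite{Hahn}] \label{Main}
Let $p$ be odd and let $n,h\ge 1$. Then $K(h)\wedge R_{2n-1,n}\not\simeq 0$. Consequently the unit of the $K(h)$-local $\bE_{2n-1}$-algebra $L_{K(h)}R_{2n-1,n}$ is $p^n$-torsion and not nilpotent.
\end{thm}

The number $2n-1$ cannot be increased, since Hahn also shows that $R_{2n,n}$ is $K(1)$-acyclic. The difficult ingredient in his proof of Theorem \ref{Main} is the theorem of Cohen, Moore, and Neisendorfer \cite{CMNI,CMNII,Neisendorfer} that the $p$th power map of $\Omega^2S^{2n+1}$ factors $p$-locally through $S^{2n-1}$. Theriault's later approach to the exponent theorem \cite{Theriault} goes through the construction of Anick's fibration. In another direction, Burklund's $\bE_{n-1}$-structure on $\bS/p^n$ \cite{Burklund} gives Theorem \ref{Main} with $n-1$ in place of $2n-1$.

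The purpose of this note is to prove Theorem \ref{Main}, with its sharp bound, using no unstable exponent theorem. We obtain it in the following form.

\begin{thm} \label{Moore}
Let $p$ be odd and let $k\ge n\ge 1$. There is a map of spectra
$$R_{2n-1,k}\longrightarrow \bS/p^{k-n+1}$$
that carries the unit to the inclusion of the bottom cell.
\end{thm}

The spectrum $R_{m,k}$ is the Thom spectrum of a map $\Omega^mS^{m+1}\to BGL_1(\bS)$. The target is an infinite loop space, so this map factors through $QS^1$. We therefore need to understand the power maps of $\Omega^mS^{m+1}$ only \emph{after stabilization}, and this turns out to be easy.

\begin{thm} \label{Compression}
Let $p$ be odd and let $n\ge 1$. After localization at $p$, the $p^{n-1}$st multiple of the stabilization map $\Omega^{2n-1}S^{2n}\to QS^1$ factors, up to pointed homotopy, through the inclusion $S^1\to QS^1$.
\end{thm}

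Here is the idea. Taking $p$th smash powers of maps leads to a $p$-local self-map $\kappa$ of $QS^1$, which factors through $Q\Sigma B\Sigma_p$ and is an isomorphism on $\pi_r$ for $r\ge 2$. A class killed by $\kappa$ thus comes from the circle. The smash power of an \emph{unstable} map commutes with diagonals, and this confines the restriction of $\kappa$ to $\Omega^{2\ell}S^{2\ell+1}$ to a skeleton built from $\ell$ mod $p$ Moore spectra. That skeleton is annihilated by $p^\ell$.

Beyond standard foundations, we quote three classical facts: the Segal--tom Dieck splitting for the cyclic group $C_p$, the $p$-local homology of $\Sigma_p$, and Serre's splitting of $\Omega S^{2n}$.

Several of the ideas are borrowed. The passage in Section \ref{ThomSection} from a factorization through the circle to a Moore spectrum, by extracting a root of $1+p^k$, is Hahn's, as is the use of Serre's splitting. Proposition \ref{KP} is a form of Kuhn's delooping \cite[Proposition 2.1]{Kuhn} of the Kahn--Priddy theorem \cite{KahnPriddy}. We prove it by the method of Segal \cite{Segal} and Crabb \cite{Crabb}. The work closest to ours in technique is that of Balderrama \cite{Balderrama}, who derives Kuhn's result from the equivariant norm. The diagonal argument in Proposition \ref{Exponent} is the one behind Jones's bound on root invariants (see \cite{Miller}), and reflects the compatibility of James--Hopf maps with finite loop spaces \cite{Kuhn}. What we add is that these tools give Theorem \ref{Compression} with the exact exponent needed, so that the Cohen--Moore--Neisendorfer theorem can be dropped.

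\begin{rmk}
From now on $p$ is odd and $q=2p-2$. Spaces, maps, and homotopies are pointed. Spectra are $p$-completed in Section \ref{ThomSection}, as in \cite{Hahn}, and $p$-localized in Sections \ref{NormSection} and \ref{CircleSection}. We write $Q$ for the space $(QS^1)_{(p)}$ and $\iota:S^1_{(p)}\to Q$ for the inclusion. Thus $\pi^1(X)=[X,Q]$ is the reduced $p$-local stable cohomotopy group of $X$ in degree one. The class of the stabilization map is denoted by
$$x_m\in\pi^1(\Omega^mS^{m+1}).$$
\end{rmk}

\section{Torsion \texorpdfstring{$\bE_n$}{En}-algebras as Thom spectra} \label{ThomSection}

In this section we recall the definition of $R_{m,k}$ and deduce Theorems \ref{Main} and \ref{Moore} from Theorem \ref{Compression}.

We have $\pi_1BGL_1(\bS)=\bZ_p^\times$. The cover of $BGL_1(\bS)$ corresponding to the subgroup $1+p\bZ_p$ is a $p$-local infinite loop space. Each $u\in 1+p\bZ_p$ therefore extends to an infinite loop map
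$$\theta_u:Q\longrightarrow BGL_1(\bS).$$
For $x\in\pi^1(X)$ and $d\in\bZ$, we have $\theta_{u^d}\circ x\simeq\theta_u\circ(dx)$. The Thom spectrum of the restriction of $\theta_u$ to $S^1$ is the cofiber $\bS/(u-1)$.

\begin{dfn}
For $m,k\ge1$, the $\bE_m$-algebra $R_{m,k}$ is the Thom spectrum of the $m$-fold loop map
$$\theta_{1+p^k}\circ x_m:\Omega^mS^{m+1}\longrightarrow BGL_1(\bS).$$
Its unit is induced by the inclusion of the basepoint.
\end{dfn}

Restriction to $S^1\subset\Omega^mS^{m+1}$ factors the unit through $\bS/p^k$, so $p^k=0$ in $\pi_0R_{m,k}$. By \cite[Theorem 4.10]{ACB}, $R_{m,k}$ is the universal such algebra, but we will need only the definition.

\begin{proof}[Proof of Theorem \ref{Moore}, assuming Theorem \ref{Compression}]
Since $p$ is odd, the logarithm identifies $1+p^j\bZ_p$ with $p^j\bZ_p$ for all $j\ge1$. Hence $1+p^k=u^{p^{n-1}}$ for some $u$ such that $u-1$ is a unit multiple of $p^{k-n+1}$. Theorem \ref{Compression} provides a map $g:\Omega^{2n-1}S^{2n}\to S^1_{(p)}$ with $p^{n-1}x_{2n-1}=\iota\circ g$. Then
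$$\theta_{1+p^k}\circ x_{2n-1}\simeq\theta_u\circ(p^{n-1}x_{2n-1})\simeq\theta_u\circ\iota\circ g.$$
So $g$ induces a unit-preserving map from $R_{2n-1,k}$ to the Thom spectrum $M$ of $\theta_u\circ\iota$.

The localization $S^1\to S^1_{(p)}$ induces a unit-preserving map $\bS/(u-1)\to M$. Since $u\equiv1$ modulo $p$, the Thom isomorphism applies, and shows that this map is an isomorphism in mod $p$ homology. Both spectra are connective and $p$-complete, so $M\simeq\bS/(u-1)\simeq\bS/p^{k-n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $k=n$ in Theorem \ref{Moore}. The inclusion $\bS\to\bS/p$ then factors through $R_{2n-1,n}$. It is nonzero in $K(h)$-homology, because $p=0$ in $K(h)_*$. Hence $K(h)\wedge R_{2n-1,n}\not\simeq0$. The unit of the nonzero algebra $L_{K(h)}R_{2n-1,n}$ is not nilpotent, and it is killed by $p^n$.
\end{proof}

\section{Norms and transfers at an odd prime} \label{NormSection}

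We now construct the map $\kappa:Q\to Q$ and prove its two properties.

Let $G=C_p$, and let $V$ be its reduced real regular representation. Then $V$ has dimension $p-1$, and $G$ acts freely on the unit sphere $S(mV)$. There is a cofiber sequence
$$S(mV)_+\longrightarrow S^0\xrightarrow{\ a^m\ }S^{mV}.$$
We identify $(S^m)^{\wedge p}$ with $S^{mV}\wedge S^m$, so that the diagonal of $S^m$ becomes $a^m\wedge\id$. For a pointed $G$-space $Y$, put $Y_{hG}=EG_+\wedge_GY$. The equivariant input is the following; see \cite[Chapter V]{LMS}.

\begin{thm*}[Segal, tom Dieck]
For a pointed $G$-CW complex $Y$, there is a splitting
$$(\Sigma^\infty Y)^G\simeq\Sigma^\infty(Y^G)\vee\Sigma^\infty Y_{hG},$$
natural in $Y$ and compatible with suspension. The first summand is included by $Y^G\subset Y$, and the projection onto it is given by taking fixed points of maps. On the second summand, the forgetful map $(\Sigma^\infty Y)^G\to\Sigma^\infty Y$ is the transfer.

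The ring of stable $G$-maps $S^0\to S^0$ is the Burnside ring, with basis $1,[G]$. The element $d+c[G]$ has underlying degree $d+cp$ and degree $d$ on fixed points. Multiplication by $[G]$ is the forgetful map followed by the transfer from the trivial group.
\end{thm*}

Write $H:(\Sigma^\infty Y)^G\to\Sigma^\infty Y_{hG}$ for the projection onto the second summand. Write $\tr$ and $\epsilon$ for the transfer and the collapse map $\Sigma^\infty BG_+\to\bS$.

\begin{lem} \label{Lambda}
There is a map $\lambda:\Sigma^\infty(S^V)_{hG}\to\bS$ with the following properties.
\begin{enumerate}
\item Its composite with $a_{hG}:\Sigma^\infty BG_+\to\Sigma^\infty(S^V)_{hG}$ is $\tr-p\epsilon$.
\item If $\ell\ge0$ and $W$ is a finite spectrum of dimension less than $(\ell+1)q-1$, then $p^\ell\lambda$ vanishes on every map $W\to\Sigma^\infty(S^V)_{hG}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B=\Sigma^\infty B\Sigma_p$. Its $p$-local homology is $\bZ/p$ in degrees $iq-1$ for $i\ge1$, and zero otherwise. So $B$ has a cell structure with one cell in each of the dimensions $iq-1$ and $iq$, whose skeleta satisfy $B^{iq}/B^{(i-1)q}\simeq\Sigma^{iq-1}\bS/p$. As $p$ is odd, it annihilates the identity of $\bS/p$. By induction, $p^\ell$ annihilates the identity of $B^{\ell q}$. Cellular approximation now shows that $p^\ell$ annihilates every map $W\to B$, for $W$ as in (2).

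The standard $p$-fold covering of $B\Sigma_p$ pulls back to the universal covering of $BG$. Its transfer gives a map $\Sigma^\infty B\Sigma_{p+}\to\bS$ of degree $p$ on the basepoint. Subtracting $p$ times the collapse map gives a map that factors through $B$. Thus $\tr-p\epsilon$ is a composite
$$\Sigma^\infty BG_+\xrightarrow{\ b\ }B\xrightarrow{\ t\ }\bS.$$
The fiber of $a_{hG}$ is $\Sigma^\infty(S(V)/G)_+$, which has dimension $p-2$. The bottom cell of $B$ has dimension $2p-3>p-2$, so $b$ vanishes on this fiber. Therefore $b=\mu\circ a_{hG}$ for some $\mu:\Sigma^\infty(S^V)_{hG}\to B$. Take $\lambda=t\circ\mu$.
\end{proof}

\begin{cnstr}
Let $Y$ be $S^0$ or $S^1$. Sending a map $S^m\to S^m\wedge Y$ to its $p$th smash power is compatible with stabilization in $m$. In the colimit it defines the \emph{norm}, a map of pointed spaces
$$N:QY\longrightarrow\Omega^\infty(\Sigma^\infty Y^{\wedge p})^G.$$
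Explicitly, suppose that $x:X\to QY$ is represented by $f:S^m\wedge X\to S^m\wedge Y$. Then $N(x)$ is represented by the $G$-map
$$Nf:(S^m)^{\wedge p}\wedge X\longrightarrow(S^m\wedge Y)^{\wedge p},\qquad (s_1,\dots,s_p,\xi)\longmapsto\big(f(s_1,\xi),\dots,f(s_p,\xi)\big),$$
where $G$ acts trivially on $X$. Two facts are visible from the formula:
\begin{enumerate}
\item[(N1)] The restriction of $Nf$ along the diagonal of $S^m$ is $f$ followed by the diagonal of $S^m\wedge Y$. In particular, $Nf$ is $f$ on fixed points.
\item[(N2)] The underlying class of $N(x)$ is the cup power $x^p$ in the stable cohomotopy of $X$.
\end{enumerate}
Now take $Y=S^1$, so that $Y^{\wedge p}=S^V\wedge S^1$, and define
$$\kappa=\Omega^\infty(\Sigma\lambda\circ H)\circ N:QS^1\longrightarrow Q.$$
Since the target is $p$-local, this extends uniquely up to homotopy to a map $\kappa:Q\to Q$. We also regard $\kappa$ as a natural operation on $\pi^1(X)$.
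\end{cnstr}

\begin{prop} \label{KP}
The map $\kappa$ induces an isomorphism on $\pi_r(Q)$ for every $r\ge2$.
\end{prop}

\begin{proof}
Write $x\in\pi_r(Q)$ as $\Sigma z$, with $z$ represented by $f:S^m\wedge S^{r-1}\to S^m$. Put
$$w=HN(z)\in\pi_{r-1}(\Sigma^\infty BG_+).$$
By (N1), the two components of $N(z)$ are $z$ and $w$, so its underlying class is $z+\tr(w)$. By (N2), this class is a cup power on the sphere $S^{r-1}$, and so vanishes. Thus $\tr(w)=-z$.

The class $x$ is represented by $f\wedge\id_{S^1}$. The norm of this map is the smash product of $Nf$ with the diagonal $a\wedge\id:S^1\to S^V\wedge S^1$. By naturality of $H$, we get $HN(x)=\Sigma(a_{hG}w)$. Lemma \ref{Lambda}(1) gives
$$\kappa(x)=\Sigma\big(\tr(w)-p\,\epsilon(w)\big)=-x-p\,\Sigma\epsilon(w).$$
So $\kappa$ induces an endomorphism of the finite abelian $p$-group $\pi_r(Q)$ that is $-1$ modulo $p$. Such an endomorphism is bijective.
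\end{proof}

\begin{prop} \label{Exponent}
Let $\ell\ge0$, and suppose that $x\in\pi^1(X)$ is represented by a map of spaces $f:S^{2\ell}\wedge X\to S^{2\ell}\wedge S^1$. Then $\kappa(p^\ell x)=0$.
\end{prop}

\begin{proof}
We first show that $p^\ell\kappa(x)=0$. Put $m=2\ell$. The map $Nf$ represents the smash product of $N(x)$ with the identity of $S^{mV}\wedge S^m$. Its restriction along the diagonal $a^m\wedge\id$ of $S^m$ therefore represents the stable $G$-map
$$a^m\wedge N(x):X\longrightarrow S^{mV}\wedge S^V\wedge S^1.$$
By (N1), this restriction lands in the fixed points of the target. Hence $a^m\wedge N(x)$ lies in the first summand of the splitting, and $H(a^m\wedge N(x))=0$. By naturality, $HN(x)$ is killed by $(a^m\wedge\id)_{hG}$. It thus lifts to the fiber of that map, which is $\Sigma W$ for
$$W=\Sigma^\infty\big(S(mV)_+\wedge S^V\big)_{hG}.$$
If $\ell=0$ then $W=0$. Otherwise, $G$ acts freely on $S(mV)$, so the homotopy orbits are ordinary orbits, and $W$ is a finite spectrum of dimension
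$$m(p-1)-1+(p-1)=\ell q+p-2<(\ell+1)q-1.$$
Lemma \ref{Lambda}(2) gives $p^\ell\kappa(x)=0$.

It remains to check that $\kappa(dx)=d\kappa(x)$ for $d=p^\ell$. The class $dx$ is represented by $(\id\wedge\delta)\circ f$, where $\delta:S^1\to S^1$ has degree $d$. So $N(dx)=\delta^{\wedge p}\circ N(x)$. The $G$-map $\delta^{\wedge p}$ has underlying degree $d^p$ and degree $d$ on fixed points, whence
$$N(dx)=\Big(d+\frac{d^p-d}{p}\,[G]\Big)N(x).$$
By (N2), $[G]N(x)$ is the transfer of $x^p$. Since $x$ has odd degree and $2$ is invertible, $x^2=0$. Therefore $N(dx)=dN(x)$, and the claim follows on applying the map of spectra $\Sigma\lambda\circ H$.
\end{proof}

\section{Compression to the circle} \label{CircleSection}

In this section we prove Theorem \ref{Compression}, which completes the proofs of Theorems \ref{Main} and \ref{Moore}.

\begin{lem} \label{Kernel}
If $y\in\pi^1(X)$ satisfies $\kappa(y)=0$, then $y$ factors through $\iota:S^1_{(p)}\to Q$.
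\end{lem}

\begin{proof}
The first Postnikov section $\tau:Q\to K(\bZ_{(p)},1)=S^1_{(p)}$ is a retraction of $\iota$. Put $e=\iota\circ\tau$, so that $e\circ e\simeq e$. Proposition \ref{Exponent}, with $\ell=0$ and $f=\id_{S^1}$, shows that $\kappa\circ\iota$ is null. Hence $\kappa\circ e$ is null, and $\kappa$ is zero on $\pi_1$.

Consider the sum $F=\kappa+e:Q\to Q$. It induces the identity on $\pi_1$, and it agrees with $\kappa$ on the higher homotopy groups. By Proposition \ref{KP}, it is an equivalence. If $\kappa(y)=0$, then
$$F(y)=e(y)=F(e(y)),$$
and so $y=e(y)=\iota\circ\tau\circ y$.
\end{proof}

Proposition \ref{Exponent} concerns odd spheres. We pass to even spheres with the following result from \cite{Serre}.

\begin{thm*}[Serre]
Let $E:S^{2n-1}\to\Omega S^{2n}$ be the suspension, and let $\omega:S^{4n-1}\to S^{2n}$ be the Whitehead square of the identity. At an odd prime $p$, the loop product
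$$E\cdot\Omega\omega:S^{2n-1}\times\Omega S^{4n-1}\longrightarrow\Omega S^{2n}$$
is a $p$-local equivalence.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{Compression}]
Looping Serre's map $2n-2$ times gives a $p$-local equivalence
$$\varphi:\Omega^{2n-2}S^{2n-1}\times\Omega^{2n-1}S^{4n-1}\longrightarrow\Omega^{2n-1}S^{2n}.$$
The stabilization map $x_{2n-1}$ is a loop map, so $\varphi^*x_{2n-1}$ is the sum of its restrictions to the two factors. The first restriction is $x_{2n-2}$. The second is obtained by applying $\Omega^{2n-1}$ to
$$S^{4n-1}\xrightarrow{\ \omega\ }S^{2n}\longrightarrow QS^{2n},$$
which is null because Whitehead products vanish in an $H$-space. Thus $\varphi^*x_{2n-1}=\mathrm{pr}_1^*x_{2n-2}$.

The class $x_{2n-2}$ is represented by the evaluation map $S^{2n-2}\wedge\Omega^{2n-2}S^{2n-1}\to S^{2n-1}$. Proposition \ref{Exponent}, with $\ell=n-1$, gives
$$\varphi^*\kappa(p^{n-1}x_{2n-1})=\mathrm{pr}_1^*\kappa(p^{n-1}x_{2n-2})=0.$$
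Since $\varphi^*$ is an isomorphism on $\pi^1$, we conclude that $\kappa(p^{n-1}x_{2n-1})=0$. By Lemma \ref{Kernel}, $p^{n-1}x_{2n-1}$ factors through $\iota$.
\end{proof}

\end{document}
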